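# Cohen–Lenstra statistics with roots of unity in every genus and at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a Haar-random symplectic similitude of $\mathbb Z_\ell^{2g}$ with a prescribed multiplier. Garton and Lipnowski–Sawin–Tsimerman found the limiting law of $\operatorname{coker}(F-1)$ as $g\to\infty$. We compute the law exactly for every $g$, every prime $\ell$ and every multiplier. We determine its total variation distance from the limit up to an absolute constant factor. We also extend Garton's theorem on class groups of quadratic function fields to the prime $2$. The main tool is an exact linearization of the model.

## 1. Introduction

### Notation

Let $\ell$ be a prime, $\mathbb F=\mathbb F_\ell$ and $t=1/\ell$. Put

$$(z;y)_a=\prod_{i=0}^{a-1}(1-zy^i),\qquad (t)_a=(t;t)_a,\qquad \sigma_a=(t;t^2)_a,\qquad {a\brack b}=\frac{(t)_a}{(t)_b(t)_{a-b}}.$$

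Thus $\sigma_\infty=\prod_{i\ge1}(1+t^i)^{-1}$. For a finitely generated $\mathbb Z_\ell$-module $A$, let $d_i=d_i(A)=\dim_{\mathbb F}\ell^{i-1}A/\ell^iA$.

Let $\langle v,v'\rangle=v^TJv'$ be the standard symplectic form on $V=\mathbb Z_\ell^{2g}$. Fix $x\in\mathbb Z_\ell^\times$ and put $n=v_\ell(x-1)\in\{0,1,\dots,\infty\}$. Let $F$ be Haar-random in the coset $\{F:F^TJF=xJ\}$ of $\mathrm{Sp}_{2g}(\mathbb Z_\ell)$.

For a finite abelian $\ell$-group $A$, define $\mu_\infty^{(0)}(A)=(t)_\infty/|\operatorname{Aut}A|$. For $1\le n\le\infty$ define, with $d_\infty=0$,

$$\mu_\infty^{(n)}(A)=\frac{\sigma_\infty\,(t)_{d_n}}{|\operatorname{Aut}A|}\prod_{i\le n}\ell^{\binom{d_i}2}\prod_{i<n}\sigma_{\lceil (d_i-d_{i+1})/2\rceil}.$$

For odd $q$, let $f\in\mathbb F_q[X]$ be uniformly random among monic squarefree polynomials of degree $2g+1$. Let $\mathrm{Cl}_f$ be the group of $\mathbb F_q$-points of the Jacobian of $y^2=f(X)$. For $\ell\nmid q$, the group $\mathrm{Cl}_f[\ell^\infty]$ is the cokernel of $\mathrm{Frob}-1$ on the Tate module, and Frobenius has multiplier $q$.

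### Previously known results

**The limit $g\to\infty$.** For odd $\ell$ and $n=1,2$, Garton [Ga] proved that the law of $\operatorname{coker}(F-1)$ tends to $\mu_\infty^{(n)}$; see also [AM]. Using Achter's equidistribution theorem [Ac2], he deduced that this is the limiting law of $\mathrm{Cl}_f[\ell^\infty]$ as first $q\to\infty$ with $v_\ell(q-1)=n$, and then $g\to\infty$.

Lipnowski, Sawin and Tsimerman [LST] extended this to all finite $n\ge1$, for odd $\ell$. They included two additional bilinear invariants. Using [EVW], they also allowed $g$ and $q$ to tend to infinity together. Sawin and Wood [SW] obtained the limiting measures from their moments in much greater generality. Landesman and Levy [LL] computed each odd-order moment for sufficiently large fixed $q$.

**Fixed $g$.** The law of the rank $d_1$ is known by work of Rudvalis–Shinoda [RS], Achter [Ac1] and Castryck–Folsom–Hubrechts–Sutherland [CFHS]. Gekeler [Ge] treated the whole group for $g=1$. I know of no explicit formula for the whole group for general $g$ and $n$, and no sharp rate of convergence.

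**The prime $2$.** By genus theory, the appropriate group is $2\,\mathrm{Cl}_f[2^\infty]$. Gorokhovsky and Liu [GL] found the limiting law of its rank, for each fixed odd $q$. For real quadratic function fields, Y. Liu [Li] computed certain *weighted* moments of the whole group as $q\to\infty$. Smith's theorem [Sm] on the analogous problem over number fields assumes that the base field has no primitive fourth root of unity.

### New results

For $h\in\mathbb Z$, $a\ge0$ and $0\le 2k\le j$, define

$$w(h,a)=\sigma_a\sum_{i=0}^{h}\frac{(-1)^it^{i^2+2ai}}{(t^2;t^2)_i},\qquad \lambda_{j,k}=\frac{t^{k(k-1)}(t)_j}{(t)_{j-2k}\,(t^2;t^2)_k}.$$

Empty sums are zero, and $\lambda_{j,k}=0$ for other $k$. By Euler's identity (1) below, $w(h,a)\to\sigma_\infty$ as $h\to\infty$.

**Theorem A (exact law).** *For every prime $\ell$ and every $g\ge1$, the group $\operatorname{coker}(F-1)$ is almost surely finite. Its law $\mu_g^{(n)}$ depends on $x$ only through $n$.*

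*Let $A$ be a finite abelian $\ell$-group, and put $r=d_1$ and $R=\lceil r/2\rceil$. If $n\ge1$, put $m=d_n$ and $s=d_{n+1}$, both taken to be $0$ if $n=\infty$. Then*

$$\begin{aligned}\mu_g^{(n)}(A)={}&\frac{(t)_s}{|\operatorname{Aut}A|}\prod_{i\le n+1}\ell^{\binom{d_i}2}\prod_{i<n}\sigma_{\lceil (d_i-d_{i+1})/2\rceil}\\ &\times\sum_{j=s}^m(-t)^{j-s}{m-s\brack j-s}\sum_{k=0}^{\lfloor j/2\rfloor}(-1)^k\lambda_{j,k}\,w(g-R,R-k).\end{aligned}$$

*In the easier case $n=0$,*

$$\mu_g^{(0)}(A)=\frac{(t)_r}{|\operatorname{Aut}A|}\sum_{e=0}^{g-r}\frac{(-1)^et^{e(e+1)/2+re}}{(t)_e}.$$

Write $d_{\rm TV}(\mu,\nu)=\sup_S|\mu(S)-\nu(S)|$.

**Theorem B (sharp rate).** *Put $E(g,\infty)=(g+1)^2$, and for finite $n$ put*

$$E(g,n)=\min_{k\in\mathbb Z_{\ge0}}\big\{(g+1)^2-2k(g+1)+(n+1)k(2k+1)\big\}.$$

*There is an absolute constant $C_0$ such that, for all $\ell$, all $g\ge1$ and all $0\le n\le\infty$,*

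$$\tfrac34\,\ell^{-E(g,n)}\le d_{\rm TV}\big(\mu_g^{(n)},\mu_\infty^{(n)}\big)\le C_0\,\ell^{-E(g,n)}.$$

For fixed finite $n$ we have $E(g,n)=\frac{2n+1}{2n+2}g^2+O_n(g)$. So convergence is superexponential, and each additional layer of roots of unity makes it faster.

**Theorem C (function fields).**

1. *Let $\ell$ be odd, and fix $g\ge1$ and $A$. As $q\to\infty$ through odd prime powers prime to $\ell$,*
$$\mathbb P\big(\mathrm{Cl}_f[\ell^\infty]\cong A\big)-\mu_g^{(v_\ell(q-1))}(A)\longrightarrow0.$$
2. *Let $\ell=2$ and $1\le n<\infty$. For every finite abelian $2$-group $A$,*
$$\lim_{g\to\infty}\ \lim_{\substack{q\to\infty\\ v_2(q-1)=n}}\mathbb P\big(2\,\mathrm{Cl}_f[2^\infty]\cong A\big)=\mu_\infty^{(n-1)}(A).$$

Part 1 removes the limit in $g$ from Garton's theorem. Part 2 supplies the missing prime. It gives Gerth's predicted distribution for $q\equiv3\pmod4$, and the corrected distribution for every other value of $v_2(q-1)$. The shift from $n$ to $n-1$ agrees with [GL] and [Li]. In both parts $q\to\infty$ first; no result for fixed $q$ is claimed.

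For odd $\ell$ and $1\le n<\infty$, [LST] attaches to $H=\operatorname{coker}(F-1)$ an element $\omega_H\in(\wedge^2H)[\ell^n]$ and an isomorphism $\psi_H:H^\vee[\ell^n]\to H[\ell^n]$. We recall the definitions in §8.

**Theorem D (exact law with pairings).** *Let $\ell$ be odd and $1\le n<\infty$. Let $\tau=(A,\omega_A,\psi_A)$ be an $\ell^n$-bilinearly enhanced group in the sense of [LST], with $\psi_A$ an isomorphism. Let $r=d_1(A)$, and let $r-c$ be the rank of the image of $\omega_A$ in $\wedge^2(A/\ell A)$. Then for every $g\ge1$,*

$$\mathbb P\big((H,\omega_H,\psi_H)\cong\tau\big)=\frac{w\big(g-\frac{r+c}2,\lceil \frac c2\rceil\big)}{|\operatorname{Aut}\tau|\cdot|\operatorname{Sym}^2A[\ell^n]|}.$$

The limiting formula of [LST] has numerator $\sigma_\infty$. We use that formula only in the proof of Theorem D.

### Sources of ideas

Counting fixed vectors by orbits is the method of [Ga], and keeping track of the alternating form comes from [LT]. In [LST] the model is compared with a linear one through limiting moments; our comparison is direct and exact. Markov chains for the ranks $d_i$ appear in [Ev] and [Fu], and for fixed spaces of orthogonal matrices in [FLR]. Matrices with prescribed antisymmetric part are studied by counting subspaces of the kernel in [GL].

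### Standard facts

We use Euler's identities and the $q$-binomial theorem:

$$\sum_{e\ge0}\frac{z^e}{(y;y)_e}=\frac1{(z;y)_\infty},\qquad \sum_{e\ge0}\frac{(-z)^ey^{\binom e2}}{(y;y)_e}=(z;y)_\infty,\qquad \sum_{e=0}^a(-z)^et^{\binom e2}{a\brack e}=(z;t)_a.\tag{1}$$

The space $\mathbb F^a$ has $\ell^{b(a-b)}{a\brack b}$ subspaces of dimension $b$. For finite-dimensional spaces $W\subseteq U$, Möbius inversion gives

$$\mathbf 1_{W=U}=\sum_{e\ge0}(-1)^e\ell^{\binom e2}\,\#\{W':W\subseteq W'\subseteq U,\ \dim W'/W=e\}.\tag{2}$$

We also use the following facts, all of which hold for $\ell=2$ as well.

- $|\operatorname{Aut}A|=\prod_i\ell^{d_i^2}(t)_{d_i-d_{i+1}}$.
- A uniform symmetric $d\times d$ matrix over $\mathbb F$ is invertible with probability $\sigma_{\lceil d/2\rceil}$ [Mac].
- (Witt) $\mathrm{Sp}_{2g}(\mathbb F)$ is transitive on the linearly independent tuples with a given Gram matrix.
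- (Smoothness) $\mathrm{Sp}_{2g}(\mathbb Z_\ell)$ surjects onto $\mathrm{Sp}_{2g}(\mathbb Z/\ell^i)$. For $i\ge1$, the kernel of reduction from level $\ell^{i+1}$ to level $\ell^i$ consists of the matrices $1+\ell^iX$ with $JX$ symmetric modulo $\ell$.

## 2. Exact linearization

Bars denote reduction modulo $\ell$. In §§2–3 we condition on $\bar F$. Let $U=\ker(\bar F-1)$ and $r=\dim U$. Let the columns of $\bar P$ be a basis of $U$, and let $\omega=\bar P^TJ\bar P$ be its Gram matrix.

**Proposition 1.** *After enlarging the probability space, there is an $r\times r$ matrix $M\equiv0\pmod\ell$ over $\mathbb Z_\ell$ with $\operatorname{coker}(F-1)\cong\operatorname{coker}M$ and the following law.*

*If $n=0$, then $M$ is uniform on $\ell\operatorname{Mat}_r(\mathbb Z_\ell)$.*

*If $n\ge1$, then $M-M^T=(x-1)\Omega$ for an alternating lift $\Omega$ of $\omega$. The entries $\Omega_{ab}$ $(a<b)$ and $M_{ab}$ $(a\le b)$ are independent, and each is uniform in its residue class modulo $\ell$.*

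*Proof.* **Construction.** The adjoint of $F$ is $xF^{-1}$, so $\operatorname{im}(\bar F-1)=\ker(\bar F-\bar x)^\perp$. In particular $\ker(\bar F-\bar x)$ has dimension $r$. Let the columns of $\bar Q$ be a basis of it, taking $\bar Q=\bar P$ if $n\ge1$. Fix a $2g\times r$ matrix $Y$ over $\mathbb Z_\ell$ with $\bar Q^TJ\bar Y=I$. The columns of $\bar Y$ span a complement of $\operatorname{im}(\bar F-1)$.

By Nakayama's lemma, the map

$$V\oplus\mathbb Z_\ell^r\to V,\qquad (v,z)\mapsto(F-1)v-Yz$$

is surjective. Its kernel is therefore a direct summand of rank $r$, with reduction $U\oplus0$. Given $F$, choose a basis of this kernel uniformly among those reducing to $(\bar P,0)$. We obtain matrices $P$ and $N$ with

$$(F-1)P=YN,\qquad P\bmod\ell=\bar P,\qquad \bar N=0.\tag{3}$$

The matrix $Y$ induces an isomorphism $\operatorname{coker}N\cong\operatorname{coker}(F-1)$. If $n=0$, put $M=N$.

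If $n\ge1$, fix a matrix $B$ with $Y^TJY=B-B^T$, and put

$$\Omega=P^TJP,\qquad C=P^TJY,\qquad M=(C+N^TB)N.\tag{4}$$

Since $C+N^TB\equiv I\pmod\ell$, we have $\operatorname{coker}M\cong\operatorname{coker}N$. Moreover $FP=P+YN$, so

$$x\Omega=(P+YN)^TJ(P+YN)=\Omega+CN-N^TC^T+N^T(B-B^T)N=\Omega+M-M^T.$$

**Distribution.** For $i\ge1$, the triple $(F,P,N)\bmod\ell^i$ is uniform on the solutions of (3) modulo $\ell^i$ in which $F$ has multiplier $x$ and lifts $\bar F$. Indeed, $F\bmod\ell^i$ is uniform. For each $F$ there are exactly $\ell^{(i-1)r^2}$ solutions $(P,N)$, and they are equally likely.

Condition on the triple modulo $\ell^i$, and fix one lift $(F,P,N)$ modulo $\ell^{i+1}$. The lifts are exactly the triples

$$\big((1+\ell^iX)F,\ P+\ell^iP',\ N+\ell^iN'\big),$$

where $(X,P',N')$ lies in the $\mathbb F$-vector space defined by

$$JX\text{ symmetric},\qquad X\bar P+(\bar F-1)P'=\bar YN'.\tag{5}$$

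Suppose $n=0$. The equation in (5) is solvable for $P'$ exactly when $N'=\bar Q^T(JX)\bar P$. The columns of $\bar P$ and $\bar Q$ are jointly independent, since they belong to different eigenvalues. Hence every $N'$ occurs. By linearity, the next $\ell$-adic digit of $M$ is uniform.

Suppose $n\ge1$. By (4), the next digits of $(\Omega,M)$ change by

$$(Z-Z^T,\ N'),\qquad\text{where } Z=\bar P^TJP'.$$

Multiplying (5) by $\bar P^TJ$ shows that $N'=\bar P^T(JX)\bar P$ is symmetric.

Conversely, take any $Z$ and any symmetric $N'$. Put $P'=\bar YZ$ and $W=J(\bar YN'-(\bar F-1)P')$. Since $\bar P$ has independent columns, a symmetric matrix $S$ with $S\bar P=W$ exists whenever $\bar P^TW$ is symmetric. Here $\bar P^TW=N'$, so $X=J^{-1}S$ solves (5).

Thus the linear map $(X,P',N')\mapsto(Z-Z^T,N')$ is onto the space of pairs consisting of an alternating and a symmetric matrix. The next digits of the stated entries are therefore jointly uniform. In both cases, induction on $i$ completes the proof. ∎

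## 3. The ranks, given $\bar F$

The probabilities that a uniform symmetric, respectively arbitrary, $d\times d$ matrix over $\mathbb F$ has corank $d'$ are

$$K_{\rm sym}(d,d')=t^{d'(d'+1)/2}{d\brack d'}\sigma_{\lceil(d-d')/2\rceil},\qquad K_{\rm gen}(d,d')=t^{d'^2}{d\brack d'}\frac{(t)_d}{(t)_{d'}}.$$

Both follow by first choosing the kernel. Let $\theta_j(U)$ be $\ell^{\binom j2}$ times the proportion of $j$-dimensional subspaces of $U$ that are totally isotropic.

**Proposition 2.** *Let $d_i=d_i(\operatorname{coker}(F-1))$, so that $d_1=r$. Given $\bar F$ and $d_1,\dots,d_i$, the law of $d_{i+1}$ is $K_{\rm sym}(d_i,\cdot)$ if $i<n$, and $K_{\rm gen}(d_i,\cdot)$ if $i>n$. If $i=n$ and $d_n=m$, then $d_{n+1}=s$ with probability*

$$t^{s^2}{m\brack s}\sum_{e=0}^{m-s}(-1)^et^{e(e+1)/2+es}{m-s\brack e}\,\theta_{s+e}(U).\tag{6}$$

*Proof.* Take $M$ from Proposition 1. Let $U_i\subseteq\mathbb F^r\cong U$ be the reduction of $\{v:Mv\equiv0\bmod\ell^i\}$. Define $U_i'$ in the same way from $M^T$. Both spaces depend only on $M\bmod\ell^i$. Using lifts that satisfy these congruences, define

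$$b_i:U_i'\times U_i\to\mathbb F,\qquad b_i(\bar v',\bar v)=\ell^{-i}\,v'^TMv\bmod\ell.$$

This does not depend on the lifts. Smith normal form shows that $\dim U_i=\dim U_i'=d_i$, and that the right kernel of $b_i$ is $U_{i+1}$. Adding $\ell^iZ$ to $M$ adds the restriction of $\bar Z$ to $b_i$.

By Proposition 1, $M$ is uniform on a coset of $\ell\operatorname{Sym}_r(\mathbb Z_\ell)+\ell^{n+1}\operatorname{Mat}_r(\mathbb Z_\ell)$, where $\operatorname{Sym}_r$ denotes symmetric matrices and $\ell^\infty=0$. Condition on $M\bmod\ell^i$.

If $i>n$, the next digit of $M$ is uniform, so $b_i$ is a uniform pairing.

If $i\le n$, then $U_i'=U_i$, and the next digit is uniform on a coset of the symmetric matrices. So $b_i$ is uniform among the forms with

$$b_i-b_i^T=\ell^{-i}(x-1)\,\omega|_{U_i}.$$

For $i<n$ the right side vanishes. This proves the claims for $i\ne n$. It also shows that, given $d_1,\dots,d_n$, the space $U_n$ is uniform among the $m$-dimensional subspaces of $U$.

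Now fix $U_n$ and a subspace $W'\subseteq U_n$ of dimension $j$. It can lie in the right kernel of $b_n$ only if it is totally isotropic. In that case this imposes $m+(m-1)+\dots+(m-j+1)=jm-\binom j2$ independent conditions. Averaging over $U_n$ and $W'$, the probability that $W'\subseteq U_{n+1}$ is $t^{jm}\theta_j(U)$.

The number of flags $W\subseteq W'\subseteq U_n$ of dimensions $s$ and $s+e$ is $\ell^{s(m-s)+e(m-s-e)}{m\brack s}{m-s\brack e}$. Apply (2) to $U_{n+1}$, sum over its $s$-dimensional subspaces $W$, and take expectations. This gives (6). ∎

Both kernels jump to $0$ with probability at least $(t)_\infty$. Hence the cokernel is almost surely finite.

By (1), replacing every $\theta_j$ by $1$ turns (6) into $K_{\rm gen}(m,s)$. Put $\pi_r=t^{r(r+1)/2}/(t)_r$. Telescoping gives

$$\begin{aligned}\pi_{d_1}\prod_{i<n}K_{\rm sym}(d_i,d_{i+1})&=\frac{\prod_{i\le n}t^{d_i(d_i+1)/2}}{(t)_{d_n}}\prod_{i<n}\frac{\sigma_{\lceil(d_i-d_{i+1})/2\rceil}}{(t)_{d_i-d_{i+1}}},\\ \prod_{i\ge a}K_{\rm gen}(d_i,d_{i+1})&=(t)_{d_a}^2\prod_{i\ge a}\frac{t^{d_{i+1}^2}}{(t)_{d_i-d_{i+1}}}.\end{aligned}\tag{7}$$

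Consequently the limit laws are Markov chains:

- For $n\ge1$, under $\mu_\infty^{(n)}$ the rank $d_1$ has law $\sigma_\infty\pi_r$. The first $n-1$ transitions are $K_{\rm sym}$ and the rest are $K_{\rm gen}$.
- Under $\mu_\infty^{(0)}$ the rank $d_1$ has law $(t)_\infty t^{r^2}/(t)_r^2$, and all transitions are $K_{\rm gen}$.

## 4. The fixed space modulo $\ell$, with its form

In this section $\bar F$ is uniform in $\mathrm{Sp}_{2g}(\mathbb F)$. For an alternating form $\omega$ on $\mathbb F^r$, let $c$ be the dimension of its radical, and put $\gamma(\omega)=(r+c)/2$. An independent tuple in $\mathbb F^{2g}$ with Gram matrix $\omega$ exists if and only if $\gamma(\omega)\le g$.

Let $\phi_g(\omega)$ be the expected number of ordered bases of $U$ with Gram matrix $\omega$. Put $\phi_g=0$ for $g<0$. For $0\le j\le r$, let $\Phi_g(r,j)$ be the average of $\phi_g(\omega)$ over the alternating $r\times r$ matrices whose top left $j\times j$ block is zero.

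There are $\ell^{\binom r2-\binom j2}$ such matrices, and $|\mathrm{GL}_r(\mathbb F)|=\ell^{r^2}(t)_r$. Counting the bases of $U$ whose first $j$ vectors span a totally isotropic subspace gives

$$\mathbb E\big[\mathbf 1_{\dim U=r}\,\theta_j(U)\big]=\pi_r\,\Phi_g(r,j).\tag{8}$$

**Proposition 3.** *With $R=\lceil r/2\rceil$,*

$$\phi_g(\omega)=w\big(g-\gamma(\omega),\lceil c/2\rceil\big),\tag{9}$$

$$\Phi_g(r,j)=\ell^{\binom j2}\sum_k(-1)^k\lambda_{j,k}\,w(g-R,R-k).\tag{10}$$

*Moreover, $\ell^{\binom j2}\sum_k(-1)^k\lambda_{j,k}=1$.*

The case $j=0$ of (10) is the Rudvalis–Shinoda formula.

*Proof.* **Step 1: a generating function.** By Witt's theorem and Burnside's lemma, the expected number of independent tuples in $U$ with Gram matrix $\omega$ is $\mathbf 1_{\gamma(\omega)\le g}$.

Apply (2) to the span of each such tuple. An independent $r$-tuple extends to a basis of a given $(r+e)$-space containing it in $\ell^{re+e^2}(t)_e$ ways. The form $\omega$ has $\ell^{re+\binom e2}$ alternating extensions to $\mathbb F^{r+e}$. If $\omega_e$ denotes a uniform extension, we obtain

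$$\phi_g(\omega)=\sum_{e\ge0}\frac{(-t)^e}{(t)_e}\,\mathbb P\big(\gamma(\omega_e)\le g\big).$$

When one basis vector is adjoined, it is orthogonal to the old radical with probability $t^c$. In that case $c$ and $\gamma$ both increase by $1$. Otherwise $c$ decreases by $1$ and $\gamma$ is unchanged.

Fix $0\le u<1$. On bounded functions on $\mathbb Z_{\ge0}$, define

$$(Tp)(c)=ut^cp(c+1)+(1-t^c)p(c-1).$$

This operator has norm at most $1$, and $\mathbb E\,u^{\gamma(\omega_e)}=u^{\gamma(\omega)}(T^e1)(c)$. Therefore

$$(1-u)\sum_{g\ge0}\phi_g(\omega)u^g=u^{\gamma(\omega)}y(c),\qquad\text{where } y=\sum_{e\ge0}\frac{(-t)^e}{(t)_e}T^e1.\tag{11}$$

**Step 2: evaluating $y$.** Let $(Dp)(c)=p(c+1)$. Direct calculation gives $DT=tTD+(1-t)$. By induction,

$$DT^e=t^eT^eD+(1-t^e)T^{e-1}.\tag{12}$$

Since $D1=1$, summing (12) gives $Dy=(1-t)y+tTy$. Explicitly,

$$(1-ut^{c+1})\,y(c+1)=(1-t)\,y(c)+t(1-t^c)\,y(c-1)\qquad(c\ge0).$$

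This recurrence determines $y$ up to a scalar. Put $y_0(c)=\sigma_a(ut^{2a+1};t^2)_\infty$ with $a=\lceil c/2\rceil$. Then

$$y_0(c+1)=y_0(c)\ \ (c\text{ odd}),\qquad (1-ut^{c+1})\,y_0(c+1)=(1-t^{c+1})\,y_0(c)\ \ (c\text{ even}).\tag{13}$$

These relations imply that $y_0$ satisfies the recurrence.

As $c\to\infty$, we have $(T^e1)(c)\to1$ for each $e$. By dominated convergence and (1), $y(c)\to1/(-t;t)_\infty=\sigma_\infty$. Also $y_0(c)\to\sigma_\infty$, so $y=y_0$. By (1),

$$y(c)=(1-u)\sum_{h\ge0}w(h,\lceil c/2\rceil)\,u^h.$$

Together with (11), this proves (9).

**Step 3: the case $j=0$.** Averaging (11) over all $\omega$ on $\mathbb F^r$ gives

$$(1-u)\sum_g\Phi_g(r,0)u^g=\beta_r:=(T^ry)(0).$$

We have $\beta_{r+1}=u\,(DT^ry)(0)$. So (12) and $Dy=(1-t)y+tTy$ give

$$(1-ut^{r+1})\beta_{r+1}=ut^r(1-t)\beta_r+u(1-t^r)\beta_{r-1}.$$

By (13), the sequence $u^{\lceil r/2\rceil}y(r)$ satisfies the same recurrence, and it has the same initial value. Hence $\Phi_g(r,0)=w(g-R,R)$.

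**Step 4: general $j$.** For $0\le j<r$ we claim that

$$\Phi_g(r,j)=t^j\Phi_g(r,j+1)+(1-t^j)\Phi_{g-1}(r-2,j-1),\tag{14}$$

where the last term is absent if $j=0$.

Take $\omega$ uniform with zero $j\times j$ block. With probability $t^j$, the basis vector $e_{j+1}$ is orthogonal to $e_1,\dots,e_j$. This gives the first term.

Otherwise, change the basis of $\operatorname{span}(e_1,\dots,e_j)$ so that $\omega(e_i,e_{j+1})=\delta_{ij}$ for $i\le j$. Split off the hyperbolic plane spanned by $e_j,e_{j+1}$, by projecting the other basis vectors to its orthogonal complement. This leaves $e_1,\dots,e_{j-1}$ unchanged. It shifts each remaining Gram entry by a function of rows $j$ and $j+1$. So the complementary form $\omega'$ is uniform with zero $(j-1)\times(j-1)$ block. By (9), $\phi_g(\omega)=\phi_{g-1}(\omega')$. This proves (14).

Solve (14) for $\Phi_g(r,j+1)$. Then (10) follows by induction on $j$ from the identity

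$$\lambda_{j+1,k}=\lambda_{j,k}+t^{j-1}(1-t^j)\lambda_{j-1,k-1},$$

which is checked directly from the definition. The constant function $1$ also satisfies (14), so the same induction gives the last assertion. ∎

## 5. Proof of Theorem A

Suppose $1\le n<\infty$. Average Proposition 2 over $\bar F$, using (8) and (10). With $j=s+e$, we have

$$s^2+\tfrac{e(e+1)}2+es-\tbinom j2=\tfrac{s(s+1)}2+e.$$

Hence the probability of the rank sequence $d_1=r,\dots,d_n=m,\ d_{n+1}=s$ is

$$\pi_r\prod_{i<n}K_{\rm sym}(d_i,d_{i+1})\cdot t^{s(s+1)/2}{m\brack s}\sum_{j=s}^m(-t)^{j-s}{m-s\brack j-s}\sum_k(-1)^k\lambda_{j,k}\,w(g-R,R-k).\tag{15}$$

Multiply by $\prod_{i>n}K_{\rm gen}(d_i,d_{i+1})$, and apply (7) and the formula for $|\operatorname{Aut}A|$. This gives the theorem in this case.

If $n=\infty$, then $d_1$ has law $\pi_rw(g-R,R)$ and every transition is $K_{\rm sym}$. The result again follows from (7).

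If $n=0$, then $U$ is totally isotropic, because $\langle v,v'\rangle=\bar x\langle v,v'\rangle$ on $U$. Independent isotropic $j$-tuples exist exactly when $j\le g$. By Witt's theorem, $\bar F$ sends each such tuple to a uniformly distributed one. So the expected number of $j$-dimensional subspaces of $U$ is $\mathbf 1_{j\le g}/|\mathrm{GL}_j(\mathbb F)|$. By (2),

$$\mathbb P(d_1=r)=\frac{t^{r^2}}{(t)_r}\sum_{e=0}^{g-r}\frac{(-1)^et^{e(e+1)/2+re}}{(t)_e}.\tag{16}$$

Proposition 2 and (7) finish the proof. ∎

By the last assertion of Proposition 3, replacing each $w$ by $\sigma_\infty$ amounts to replacing each $\Phi_g(r,j)$ by $\sigma_\infty$. In (15) or in Theorem A, this gives the corresponding probability under $\mu_\infty^{(n)}$.

## 6. Proof of Theorem B

All implied constants in this section are absolute. The products $(t)_a$, $\sigma_a$ and $(t^2;t^2)_a$ all lie between $(\frac12;\frac12)_\infty$ and $1$. Put $G=g+1$, $E=E(g,n)$ and

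$$E_k=G^2-2kG+(n+1)k(2k+1).$$

For $h\ge0$, the difference $\sigma_\infty-w(h,a)$ is the tail of an alternating series. Successive terms of this tail have ratio at most $t^3/(1-t^4)\le2/15$ in absolute value. Thus

$$|w(h,a)-\sigma_\infty|=\eta\,\frac{\sigma_a\,t^{(h+1)^2+2a(h+1)}}{(t^2;t^2)_{h+1}}\quad\text{for some }\eta\in[\tfrac{13}{15},1].\tag{17}$$

**Upper bound for $1\le n<\infty$.** The two laws have the same transitions after $d_{n+1}$. So it suffices to compare (15) with its limit.

Ranks $r>2g$ have probability $0$ in genus $g$. Their total limiting probability is $\ll t^{(2g+1)(g+1)}\le t^{G^2}\le t^E$.

For $r\le2g$, (17) gives $|w(g-R,R-k)-\sigma_\infty|\ll t^{(G-k)^2-(R-k)^2}$. In (15) we have $m\ge j\ge2k$. So these ranks contribute

$$\ll\sum_{k\ge0}\sum_{r\ge2k}t^{\frac{r(r+1)}2+k(k-1)+(G-k)^2-(R-k)^2}\ \Pi(r,k)\sum_{s\ge0,\ j\ge2k}t^{\binom s2+j},\tag{18}$$

where

$$\Pi(r,k)=\sum_{r=d_1\ge\dots\ge d_n\ge2k}\ \prod_{i<n}K_{\rm sym}(d_i,d_{i+1}).$$

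The last sum in (18) is $\ll t^{2k}$. To bound $\Pi$ uniformly in $n$, write $d_i=2k+e_i$. Then

$$K_{\rm sym}(d_i,d_{i+1})\le t^{k(2k+1)}\,\frac{(t)_{d_i}(t)_{e_{i+1}}}{(t)_{d_{i+1}}(t)_{e_i}}\,K_{\rm sym}(e_i,e_{i+1}).$$

The fractions telescope and $K_{\rm sym}$ is a probability kernel. So $\Pi(r,k)\ll t^{(n-1)k(2k+1)}$.

Finally, for $r=2k+\rho$ we have

$$\tfrac{r(r+1)}2-(R-k)^2\ge k(2k+1)+\lfloor\rho^2/4\rfloor.$$

Summing over $\rho$ shows that (18) is

$$\ll\sum_kt^{nk(2k+1)+k(k+1)+(G-k)^2}=\sum_kt^{E_k}\ll t^E.$$

The last step holds because the quadratic $E_k$ takes each integer value at most twice.

**Lower bound for $1\le n<\infty$.** Let $\kappa$ be the least minimizer of $E_k$. If $\kappa\ge1$, then $E_\kappa<E_{\kappa-1}$ gives $2G>(n+1)(4\kappa-1)$, so $G\ge4\kappa$. In all cases $\kappa\le g$.

Take $A=(\mathbb Z/\ell^n)^{2\kappa}$, so that $r=m=2\kappa$ and $s=0$. Comparing coefficients of $z^{2a}$ in

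$$\frac1{(z;t)_\infty(-tz;t)_\infty}=\frac{1+z}{(z^2;t^2)_\infty}$$

gives $\sum_{e=0}^{2a}(-t)^e/\big((t)_e(t)_{2a-e}\big)=1/(t^2;t^2)_a$. This evaluates the sum over $j$ in Theorem A, and we get

$$\mu_g^{(n)}(A)-\mu_\infty^{(n)}(A)=\sum_{k=0}^\kappa\frac{(-1)^kt^{n\kappa(2\kappa+1)+k(k+1)}}{(t^2;t^2)_k(t^2;t^2)_{\kappa-k}}\big(w(g-\kappa,\kappa-k)-\sigma_\infty\big).$$

Put $L=t^E/\big((t^2;t^2)_\kappa(t^2;t^2)_{G-\kappa}\big)\ge t^E$. By (17), the term $k=\kappa$ has absolute value at least $\frac{13}{15}L$. For $a\ge1$, the term $k=\kappa-a$ has absolute value at most

$$L\,\frac{t^{a(2G-4\kappa+a-1)}}{(t^2;t^2)_a}\le L\,t^{4a}(4/3)^a\le12^{-a}L.$$

So the difference has absolute value at least $(\frac{13}{15}-\frac1{11})L>\frac34t^E$.

**The case $n=\infty$.** All transitions agree, so only the law of $d_1$ matters. The estimates above with $k=0$ give $\sum_r\pi_r|w(g-R,R)-\sigma_\infty|\ll t^{G^2}$. The trivial group and (17) give the lower bound.

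**The case $n=0$.** Here $E_k=\frac12G(G+1)+\frac12(G-2k)(G-2k-1)$, so $E=G(G+1)/2$. Again only $d_1$ matters. Its limiting law is (16) with the sum extended to infinity.

For $r\le g$, the omitted tail starts at $e=G-r$ and contributes $\ll t^{E+\binom r2}$. The ranks $r\ge G$ contribute $\ll t^{G^2}$. This proves the upper bound.

For $r=0$, the tail is alternating, its first term is at least $t^E$ in absolute value, and successive ratios are at most $1/7$. This gives the lower bound $\frac67t^E$. ∎

## 7. Proof of Theorem C

**Part 1.** Achter's theorem ([Ac2], quoted as [Ga, Theorem 1.2.3]) concerns odd $\ell$ and fixed $g$ and $A$. It says that $\mathbb P(\mathrm{Cl}_f[\ell^\infty]\cong A)-\mathbb P(\operatorname{coker}(F-1)\cong A)\to0$ as $q\to\infty$, where $F$ has multiplier $q$. Now apply Theorem A.

**Part 2.** Let $\ell=2$.

*Equidistribution.* The $2$-torsion of the Jacobian is the space of even-size subsets of the $2g+1$ roots of $f$. The Weil pairing of two subsets is the parity of their intersection. This embeds $S_{2g+1}$ in $\mathrm{Sp}_{2g}(\mathbb F_2)$.

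Let $\Gamma_i$ be the kernel of $\mathrm{Sp}_{2g}(\mathbb Z/2^i)\to\mathrm{Sp}_{2g}(\mathbb F_2)$. By A'Campo's theorem [A'C], the pure braid group on $2g+1$ strands maps onto the level $2$ congruence subgroup of $\mathrm{Sp}_{2g}(\mathbb Z)$. So over $\mathbb C$, the family with ordered roots has monodromy group $\Gamma_i$ on the $2^i$-torsion.

Ordered configuration space is the complement of a relative normal crossings divisor in a smooth proper $\mathbb Z$-scheme, and $\Gamma_i$ is a $2$-group. Grothendieck's specialization theorem for covers of order prime to the characteristic [SGA1, Exp. XIII] therefore gives the same geometric monodromy group in every odd characteristic.

For unordered roots, the geometric monodromy group is thus the full preimage of $S_{2g+1}$ in $\mathrm{Sp}_{2g}(\mathbb Z/2^i)$. By the uniform Chebotarev theorem [KS, Theorem 9.7.13], Frobenius conjugacy classes equidistribute in the coset of multiplier $q$, with error $O_{g,i}(q^{-1/2})$.

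The event $2\operatorname{coker}(F-1)\cong A$ depends only on $F\bmod2^i$, for $i$ large in terms of $A$. So we may use the following model: choose $\bar F$ uniformly in $S_{2g+1}$, and then a Haar-random lift $F$ of multiplier $q$. By Proposition 2, the resulting probability depends on $q$ only through $n$. Hence the inner limit exists.

*The form on $U$ has large rank.* Let $o$ be the number of odd-length cycles of the permutation $\bar F$. Since $2g+1$ is odd, so is $o$. The even-size unions of odd-length cycles form a subspace of $U$. This subspace is isometric to the even-weight subspace of $\mathbb F_2^o$, which is nondegenerate. So the form on $U$ has rank $\rho\ge o-1$.

By Goncharov's theorem, the numbers of cycles of lengths $1,3,\dots,2b+1$ converge jointly to independent Poisson variables with means $1,\frac13,\dots,\frac1{2b+1}$. The sum of these means diverges as $b\to\infty$. So $\rho\to\infty$ in probability as $g\to\infty$.

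It now suffices to show that $\mathbb P(2\operatorname{coker}(F-1)\cong A\mid\bar F)\to\mu_\infty^{(n-1)}(A)$ along any sequence of $\bar F$ with $\rho\to\infty$. Along such a sequence, $r\to\infty$ too.

*The conditional limit.* Choose $v_1,\dots,v_j\in U$ independently and uniformly. With probability $1-O_j(2^{-\rho})$ they are linearly independent modulo the radical. When $v_1,\dots,v_i$ are independent modulo the radical, $v_{i+1}$ is orthogonal to all of them with probability exactly $2^{-i}$. Hence

$$\theta_j(U)=1+O_j(2^{-\rho}).\tag{19}$$

The group $2\operatorname{coker}(F-1)$ has rank sequence $d_2,d_3,\dots$.

Suppose $n\ge2$. The law of $d_2$ is $K_{\rm sym}(r,d_2)$, which tends to $\sigma_\infty\pi_{d_2}$. The next $n-2$ transitions are $K_{\rm sym}$. The following transition is (6), with $m$ and $s$ fixed by $A$. By (19) it tends to $K_{\rm gen}(m,s)$. All later transitions are $K_{\rm gen}$. This is the chain describing $\mu_\infty^{(n-1)}$.

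Suppose $n=1$. The law of $d_2$ is (6) with $m=r$. Since $\theta_j\le2^{\binom j2}$, the $e$-th term of (6) is $O(t^{s(s+1)/2+e})$, uniformly in $U$. By dominated convergence, (19) and (1),

$$\mathbb P(d_2=s\mid\bar F)\longrightarrow\frac{t^{s^2}}{(t)_s}\sum_{e\ge0}\frac{(-1)^et^{e(e+1)/2+es}}{(t)_e}=\frac{(t)_\infty\,t^{s^2}}{(t)_s^2}.$$

All later transitions are $K_{\rm gen}$, so the limit is $\mu_\infty^{(0)}$. ∎

## 8. Proof of Theorem D

We recall the definitions of [LST, §3.1]. For a symplectic basis $e_i,f_i$ of $V$, the element $\omega_H$ is $\frac{x-1}{2\ell^n}$ times the image of $\sum_i(e_i\otimes f_i-f_i\otimes e_i)$. Each element of $H^\vee[\ell^n]$ has the form $\ell^{-n}\langle\,\cdot\,,v\rangle$ with $(F-1)v\in\ell^nV$. The map $\psi_H$ sends it to the class of $\ell^{-n}(F-1)v$.

By [LST, Theorem 2.3 and §8.5], the probability of $\tau$ tends to

$$\frac{\sigma_\infty}{|\operatorname{Aut}\tau|\cdot|\operatorname{Sym}^2A[\ell^n]|}\qquad(g\to\infty).\tag{20}$$

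The adjoint $F^\dagger=xF^{-1}$ has the same law as $F$. Apply the construction of §2 to $F^\dagger$, using a uniformly random basis $\bar P$ of its fixed space. The Gram matrix equals a given $r\times r$ matrix $\omega$ with probability $\phi_g(\omega)/|\mathrm{GL}_r(\mathbb F)|$. We show that $M$ determines the triple $(H,\omega_H,\psi_H)$ up to isomorphism.

Define a surjection $\Lambda:V\to\mathbb Z_\ell^r$ by $\Lambda v=P^TJ^Tv$. Since $(F^\dagger-1)P=YN$,

$$\Lambda(F-1)v=N^TY^TJ^Tv.\tag{21}$$

So $\Lambda$ induces a surjection $H\to\operatorname{coker}N^T=\operatorname{coker}M^T$. Adjoint maps have the same Smith normal form, so these two finitely generated modules are abstractly isomorphic. The surjection is therefore an isomorphism. It carries $\omega_H$ to the tensor with matrix

$$\frac{x-1}{2\ell^n}\,\Omega=\frac{M-M^T}{2\ell^n}.$$

An element of $(\operatorname{coker}M^T)^\vee[\ell^n]$ is a map $z'\mapsto\ell^{-n}z^Tz'$ with $Mz\equiv0\pmod{\ell^n}$, or equivalently $Nz\equiv0\pmod{\ell^n}$. It pulls back to $\ell^{-n}\langle\,\cdot\,,Pz\rangle$. By (21) and (4), $\psi_H$ sends it to the class of

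$$\ell^{-n}N^TC^Tz=\ell^{-n}M^Tz-N^TB^T(\ell^{-n}Nz).$$

The last term lies in the image of $N^T$. So the value is the class of $\ell^{-n}M^Tz$, and $M$ determines the triple. Since $\phi_g$ is invariant under scaling $\omega$ by units, the law of $M$, and hence of the triple, depends on $x$ only through $n$.

By Proposition 1, the conditional law of the triple given $\omega$ does not depend on $g$. Also $H/\ell H=\mathbb F^r$, and $\omega_H$ reduces to a unit multiple of $\omega$. So only forms $\omega$ of the size $r$ and corank $c$ prescribed by $\tau$ can produce $\tau$. By (9),

$$\mathbb P\big((H,\omega_H,\psi_H)\cong\tau\big)=w\big(g-\tfrac{r+c}2,\lceil\tfrac c2\rceil\big)\cdot\alpha(\tau),$$

where $\alpha(\tau)$ does not depend on $g$. Letting $g\to\infty$ and comparing with (20) determines $\alpha(\tau)$ and proves the theorem. ∎
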